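\documentclass[a4paper,reqno]{amsart}
\usepackage{fullpage,amssymb,enumerate}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\Cost}{{\rm Cost}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\ee}{\varepsilon}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title{Tours and Trees through One Point of Every Color and their Asymptotic Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given $n$ colors with $k$ points each, the generalized traveling salesman problem asks for the shortest tour that visits one point of every color, and the group Steiner problem asks for the shortest such tree.
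We prove the analog of the Beardwood--Halton--Hammersley Theorem for both problems, in every dimension $d \geq 2$ and for every rate of growth of $k$.
For independent uniform points in $[0,1]^d$, the optimal length divided by $n^{1-1/d} k^{-n/(d(n-1))}$ converges to a positive constant as $n$ goes to infinity.
The constant depends on $k$ if $k$ is fixed, and only on the limit of $(\log k)/n$ if $k$ goes to infinity.
Although a partition of the cube does not split these problems into smaller instances, we show that their costs are sub-additive in distribution.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:1}

The traveling salesman tour of $n$ points in $\R^d$ is the shortest closed curve that passes through all of them.
Suppose now that each of the $n$ errands can be run at any one of $k$ locations.
Giving these locations a common color, we get the \emph{generalized} or \emph{one-of-a-set traveling salesman problem} \cite{SKGS69}: find the shortest tour that visits one point of every color.
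Asking for a tree instead of a tour, we get the Euclidean \emph{group Steiner problem}, whose version for graphs originates in the wiring of circuits \cite{ReWi90}.

\smallskip
For random points and $k=1$, the answer is classic.
In 1959, Beardwood, Halton, and Hammersley \cite{BHH59} proved that the length of the tour is asymptotic to a constant times $n^{1-1/d}$.
Steele \cite{Ste81} traced this result to sub-additivity, and a general theory has since grown from his observation; see \cite{Ste97,Yuk98}.
The case $k \geq 2$ was studied by Carlsson, Behroozi, Devulapalli, and Meng \cite{CBDM16}, who use it to compare shopping trips with home delivery.
Working in the plane, they show that the expected length has order $\sqrt{n/k}$ if $k$ is fixed and $n$ is large, and order $\sqrt{n / k^{n/(n-1)}}$, up to a logarithmic factor, if $n$ is fixed and $k$ is large.
As far as we know, the existence of an asymptotic constant has remained open for every $k \geq 2$.
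The difficulty is that the points of one color are far apart.
If we cut the cube into smaller cubes, the choices made in one of them determine what needs to be visited in all others.

\smallskip
We prove that the constant exists, for tours as well as trees, and no matter how fast $k$ grows with $n$.
For fixed $k$, we also allow an arbitrary density on the cube.
The key step compares the random instance with another one, in which every color is confined to a random sub-cube.
The confined instance does split into independent parts, and by convexity its cost is stochastically larger.
This step is a geometric form of the interpolation method for spin glasses and random satisfiability, which is due to Guerra and Toninelli \cite{GuTo02} and Franz and Leone \cite{FrLe03}; the closest version is the combinatorial one of Bayati, Gamarnik, and Tetali \cite{BGT13}.
For growing $k$, we combine it with the concatenation of polygons at extreme points, a device of Hammersley \cite{Ham61}.
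As for $k=1$, the proof does not give the numerical values of the constants.

\medskip \noindent \textbf{Outline.}
Section~\ref{sec:2} defines the cost and proves the comparison between random instances.
Section~\ref{sec:3} studies colors sampled from Poisson point processes and determines the exponential rate at which they admit a short tour or tree.
Section~\ref{sec:4} states and proves the main theorem.
Section~\ref{sec:5} lists open questions.
Appendix~\ref{app:A} shows that the constant does depend on the growth rate of $k$.

\section{Colorful Tours and Trees}
\label{sec:2}

This section collects the deterministic properties of the two problems and then introduces our main tool.
Throughout, $d \geq 2$ is fixed, $q = 1 - 1/d$, and $C$ denotes constants that depend only on $d$, unless a subscript indicates otherwise.

\subsection{Transversals and their Lengths}
\label{sec:2.1}

For a finite set $S \subseteq \R^d$, let $L(S)$ be either the length of the shortest closed curve through $S$, or the length of the shortest connected network that contains $S$.
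We fix one of the two meanings and set $L(S) = 0$ if $\# S \leq 1$.
The function $L$ is invariant under isometries, homogeneous of degree $1$, monotonic under inclusion, and at least as large as the diameter.
Starting at any one of its points, we can traverse $S$ by a path of length at most $2L(S)$.
Furthermore,
\begin{align}
  L(S \cup T) &\leq L(S) + L(T) + 2 \, {\rm dist}(S,T) && \text{if $S$ and $T$ are non-empty;} \label{eqn:glue} \\
  L(S) &\leq C s \, (\# S)^q && \text{if $S$ lies in a cube of side $s$.} \label{eqn:growth}
\end{align}
We get \eqref{eqn:glue} by adding two copies of a shortest connecting edge, and \eqref{eqn:growth} is the standard worst-case bound \cite{Few55}.
Monotonicity and \eqref{eqn:glue} imply that $L$ depends continuously on the points.

\begin{definition}
  A \emph{family} is a sequence $\cA = (A_1, \ldots, A_n)$ of locally finite subsets of $\R^d$, called \emph{colors}.
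  A \emph{transversal} selects one point from every color, and a \emph{partial transversal} selects at most one.
  The \emph{cost} of a family of finite sets, denoted $\Cost(\cA)$, is the minimum of $L$ over all transversals, and $\infty$ if there is none.
\end{definition}

To deal with non-uniform densities, we partition $[0,1]^d$ into $g^d$ congruent cubes, $Q_u$, which we take half-open as needed.
We set $L_g(S) = \sum_u L(S \cap Q_u)$ and write $\Cost_g$ for the minimum of $L_g$ over all transversals.
Note that $\Cost_1 = \Cost$.
The following estimate is standard, but we include the short proof.

\begin{lemma}
  \label{lem:split}
  Every non-empty finite set $S \subseteq [0,1]^d$ satisfies $|L(S) - L_g(S)| \leq C_g (\# S)^{(d-2)/(d-1)}$.
\end{lemma}
\begin{proof}
  By \eqref{eqn:glue}, we have $L(S) \leq L_g(S) + 2 \sqrt{d} \, g^d$.
  For the other direction, take an optimal tour or tree for $S$, which has at most $2 \# S$ straight edges.
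  It intersects $Q_u$ in at most that many, possibly degenerate, segments.
  Their endpoints on the boundary of $Q_u$ can be connected by a tree of length at most $C (\# S)^{(d-2)/(d-1)}$, as we see by applying \eqref{eqn:growth} in dimension $d-1$ to each facet.
  Together with the segments, this tree forms a connected network that contains $S \cap Q_u$.
  In the case of tours, all vertices of odd degree belong to the added tree, so doubling some of its edges makes the network Eulerian.
  Summing over the cubes gives the claim.
\end{proof}

By monotonicity, \eqref{eqn:glue}, and \eqref{eqn:growth}, adding $j$ points to a subset of $[0,1]^d$ changes $L$ by at most $C j^q$.
Hence, if $\cA'$ is obtained from $\cA$ by adding, deleting, or replacing $j$ colors, and all colors are non-empty finite subsets of $[0,1]^d$, then
\begin{align}
  |\Cost_g(\cA) - \Cost_g(\cA')| &\leq C_g \, j^q . \label{eqn:smooth}
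\end{align}

\subsection{Comparing Random Families}
\label{sec:2.2}

We say that a random locally finite set, $A$, is \emph{more spread} than another, $B$, if $\PP[A \cap U = \emptyset] \leq \PP[B \cap U = \emptyset]$ for every Borel set $U \subseteq \R^d$.
This order by void probabilities is a known measure of clustering; see \cite{BlYo14}.
We encode a partial transversal as a point of $(\R^d \cup \{\ast\})^n$, in which $\ast$ marks a missed color.
A \emph{selection event} asserts that the family has a partial transversal in a given Borel subset of this space.
An example is $\Cost(\cA) \leq t$.

\begin{lemma}
  \label{lem:compare}
  Let $\cA$ and $\cB$ be random families of $n$ independent colors each, such that $A_i$ is more spread than $B_i$ for every $i$.
  Then every selection event is at least as likely for $\cA$ as it is for $\cB$.
\end{lemma}
\begin{proof}
  Take all $2n$ sets independent, and replace $B_i$ by $A_i$ one color at a time.
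  In the $i$-th step, condition on the other $n-1$ colors.
  If the Borel set contains a partial transversal that misses color $i$, the event holds before and after the step.
  Otherwise, let $U$ be the set of points which, when used for color $i$, extend some partial transversal of the other colors to a member of the Borel set.
  This is a countable union of sections and therefore Borel.
  The event holds iff color $i$ has a point in $U$, which is at least as likely for $A_i$ as for $B_i$.
\end{proof}

We will use three instances of the order.
In the first two, $p_1, p_2, \ldots$ are finitely many probabilities that add to $1$, and $J$ is a random index with $\PP[J=j] = p_j$.

\begin{lemma}
  \label{lem:spread}
  In each case, the first random set is more spread than the second:
  \begin{enumerate}[(1)]
    \item $k$ independent points with law $\sum_j p_j \mu_j$, and $k$ points that are independent with law $\mu_J$ given $J$;
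    \item a Poisson point process with intensity measure $\mu \geq \sum_j p_j \mu_j$, and one that has intensity measure $\mu_J$ given $J$;
    \item $k$ independent points with law $\mu$, and a Poisson point process with intensity measure $k \mu$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Claims (1) and (2) are Jensen's inequality for the convex functions $(1-x)^k$ and $e^{-x}$, evaluated at $x = \mu_J(U)$.
  Claim (3) is $(1-x)^k \leq e^{-kx}$ for $x = \mu(U)$.
\end{proof}

\section{Poisson Families}
\label{sec:3}

A \emph{Poisson family} of $n$ colors with \emph{intensity} $\varrho$ consists of $n$ independent stationary Poisson point processes in $\R^d$, each with intensity $\varrho/n$.
After scaling, this is the local appearance of our problem for large $k$.
Besides the multivariate Mecke formula \cite[Chapter~4]{LaPe18}, we will use two published results.
\begin{itemize}
  \item \emph{McDiarmid's inequality} \cite{McD89}.
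  If $H$ is a function of $n$ independent variables, and changing one of them changes $H$ by at most $\lambda$, then $\PP[H \geq \E H + t]$ and $\PP[H \leq \E H - t]$ are at most $\exp(-2t^2/(\lambda^2 n))$ for all $t > 0$.
  \item \emph{The de Bruijn--Erd\H{o}s Theorem} \cite{dBEr52}.
  If $u_{m+n} \geq u_m + u_n - h(m+n)$ for all $m,n \geq 1$, in which $h \geq 0$ is non-decreasing and $\sum_n h(n)/n^2 < \infty$, then $u_n/n$ has a limit in $(-\infty, \infty]$.
\end{itemize}

\subsection{Counting and Completing Transversals}
\label{sec:3.1}

As in \cite{CBDM16}, crude lower bounds come from counting short paths.
Let $\omega = \int_{\R^d} e^{-\|x\|} \, {\rm d}x$, which exceeds $1$.
For fixed $x_1$, the indicator that the path $x_1, x_2, \ldots, x_j$ has length at most $t$ is bounded by $\exp(t - \sum_i \|x_{i+1} - x_i\|)$.
Hence,
\begin{align}
  \vol \{ (x_2, \ldots, x_j) \mid \text{the path has length at most } t \} &\leq e^t \omega^{j-1} . \label{eqn:paths}
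\end{align}
Crude upper bounds come from the next lemma, which will also serve to pick up a small number of missed colors.

\begin{lemma}
  \label{lem:complete}
  Let $Q$ be a cube or $\R^d$, let $x \in Q$, and let $A_1, \ldots, A_j$ be random non-empty locally finite subsets of $Q$ with $\PP[A_i \cap U = \emptyset] \leq e^{-\tau \vol(U)}$ for all Borel sets $U \subseteq Q$.
  Then we can choose a transversal, $S$, such that $\E L(S \cup \{x\}) \leq C j^q \tau^{-1/d}$.
\end{lemma}
\begin{proof}
  Exhaust $Q$ by nested cubes $K_0 \subseteq K_1 \subseteq \ldots$ that contain $x$, such that $K_i$ has volume $\min \{2^i/\tau, \vol(Q)\}$.
  For every color, select a point in the first cube it meets, and let $N_i$ be the number of colors for which this cube is $K_i$.
  Then $N_0 \leq j$ and $\E N_i \leq j \exp(-2^{i-1})$ for $i \geq 1$.
  By \eqref{eqn:growth}, these $N_i$ points together with $x$ have length at most $C (2^i/\tau)^{1/d} N_i^q$.
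  We join all these sets at $x$ using \eqref{eqn:glue}, and since $\E [N_i^q] \leq (\E N_i)^q$, the expected lengths add up to at most $C j^q \tau^{-1/d}$.
\end{proof}

\subsection{The Probability of a Short Transversal}
\label{sec:3.2}

Write $\pi_\varrho(n,t)$ for the probability that a Poisson family of $n$ colors with intensity $\varrho$ has a transversal, $S$, with $L(S) \leq t$ and at least one point in $[0,1]^d$.
For $0 < s \leq 1$, we have
\begin{align}
  s^n \pi_\varrho(n,t) &\leq \pi_{s\varrho}(n,t) \leq \pi_\varrho(n,t) ; \label{eqn:thin} \\
  \pi_{s^d \varrho}(n,t) &\leq \pi_\varrho(n,st) . \label{eqn:scale}
\end{align}
To see \eqref{eqn:thin}, keep each point with probability $s$, and note that a given transversal survives with probability $s^n$.
To see \eqref{eqn:scale}, shrink space by the factor $s$.
Summing \eqref{eqn:paths} over the $n!$ orders of the colors, we also get
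\begin{align}
  \pi_\varrho(n,n) &\leq n! \, (\varrho/n)^n e^{2n} \omega^{n-1} \leq (e^2 \omega \varrho)^n . \label{eqn:first}
\end{align}

\begin{lemma}
  \label{lem:product}
  Let $n = n_1 + n_2$ with $n_1, n_2 \geq 1$, and $t = t_1 + t_2 + 2\sqrt{d+3}$ with $t_1, t_2 > 0$. Then
  \begin{align}
    \pi_\varrho(n,t) &\geq \frac{\pi_\varrho(n_1,t_1) \, \pi_\varrho(n_2,t_2)}{(n+1) (2t_1+3)^d (2t_2+3)^d} .
  \end{align}
\end{lemma}
\begin{proof}
  Left and right refer to the first coordinate.
  A transversal counted by $\pi_\varrho(n_1,t_1)$ lies in $[-t_1, t_1+1]^d$, so its rightmost point lies in one of at most $(2t_1+3)^d$ half-open cubes of the integer grid.
  By stationarity, there is therefore probability at least $\pi_\varrho(n_1,t_1)/(2t_1+3)^d$ of a transversal of length at most $t_1$ that lies in the left half-space and has a point in $[-1,0] \times [0,1]^{d-1}$.
  Symmetrically, $n_2$ colors have probability at least $\pi_\varrho(n_2,t_2)/(2t_2+3)^d$ of a transversal of length at most $t_2$ that lies in the right half-space and has a point in $[0,1]^d$.
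  By \eqref{eqn:glue}, the union of two such sets has length at most $t$.

  \smallskip
  Now let each of $n$ colors decide independently.
  With probability $n_1/n$, it is a Poisson point process with intensity $\varrho/n_1$ in the left half-space, and else it is one with intensity $\varrho/n_2$ in the right half-space.
  The most likely number of colors on the left is $n_1$, so it has probability at least $1/(n+1)$.
  The claimed bound thus holds for this family.
  By Lemmas~\ref{lem:compare} and \ref{lem:spread}~(2), it also holds for the Poisson family.
\end{proof}

\subsection{The Rate Function}
\label{sec:3.3}

When $k$ is very large, the relevant intensities are close to zero, so we need a limit that is uniform in this range.

\begin{proposition}
  \label{prop:rate}
  There is a continuous and non-increasing function $r \colon [0,\infty) \to \R$ such that
  \begin{align}
    \pi_\varrho(n,n) &= \varrho^n e^{n r(\varrho) + o(n)} , \label{eqn:rate}
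  \end{align}
  uniformly for $\varrho > 0$ in every bounded interval.
  Furthermore, there is $0 < \varrho_\ast < \infty$ such that $\varphi(\varrho) = \log \varrho + r(\varrho)$ is strictly increasing on $(0, \varrho_\ast]$ and zero on $[\varrho_\ast, \infty)$.
\end{proposition}
\begin{proof}
  Set $u_n(\varrho) = \log (\pi_\varrho(n,n) / \varrho^n)$.
  By \eqref{eqn:thin},
  \begin{align}
    u_n(\varrho) &\leq u_n(s\varrho) \leq u_n(\varrho) + n \log (1/s) \label{eqn:lipschitz}
  \end{align}
  for $0 < s \leq 1$, and by \eqref{eqn:first}, $u_n(\varrho) \leq Cn$.
  So $u_n$ extends to a continuous and non-increasing function on $[0,\infty)$.
  Apply Lemma~\ref{lem:product} with $t_1 = n_1$ and $t_2 = n_2$.
  By \eqref{eqn:thin} and \eqref{eqn:scale}, reducing the length from $t = n + 2\sqrt{d+3}$ to $n$ multiplies the probability by at least $(n/t)^{dn} \geq e^{-2d\sqrt{d+3}}$.
  It follows that
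  \begin{align}
    u_{n_1+n_2}(\varrho) &\geq u_{n_1}(\varrho) + u_{n_2}(\varrho) - C \log (n_1+n_2) \label{eqn:super}
  \end{align}
  for all $\varrho > 0$, and by continuity also for $\varrho = 0$.
  By the de Bruijn--Erd\H{o}s Theorem, $u_n(\varrho)/n$ has a finite limit, $r(\varrho)$.
  By \eqref{eqn:lipschitz}, $r$ is non-increasing, and continuous at every $\varrho > 0$.
  Applying \eqref{eqn:super} along $m, 2m, 4m, \ldots$, we get $r(\varrho) \geq u_m(\varrho)/m - C \log(2m)/m$.
  Letting first $\varrho$ go to $0$ and then $m$ to infinity, we see that $r$ is also continuous at $0$.
  Monotonic functions that converge to a continuous limit do so uniformly on compact intervals, which proves \eqref{eqn:rate}.

  \smallskip
  The function $\varphi$ is the limit of $\frac{1}{n} \log \pi_\varrho(n,n)$, so it is non-positive and non-decreasing, and it goes to $-\infty$ as $\varrho$ goes to $0$.
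  For large $\varrho$, Lemma~\ref{lem:complete} with $j = n$ and $\tau = \varrho/n$ gives probability at least $1/2$ of a transversal with $L(S \cup \{0\}) \leq n$.
  Such a transversal lies in $[-n,n]^d$, so $\pi_\varrho(n,n) \geq \frac{1}{2} (2n)^{-d}$ and $\varphi(\varrho) = 0$.
  Let $\varrho_\ast$ be the smallest zero of $\varphi$.

  \smallskip
  For $s > 0$, scaling and covering one cube by copies of another shows that $\pi_{s^d}(n,n)$ and $\pi_1(n,sn)$ differ by at most a factor that depends on $s$ but not on $n$.
  Hence, $\psi(s) = \varphi(s^d)$ is the limit of $\frac{1}{n} \log \pi_1(n,sn)$.
  Lemma~\ref{lem:product} with $n_1 = n_2$ gives $2\psi(s) \geq \psi(s_1) + \psi(s_2)$ whenever $2s > s_1 + s_2$.
  Being continuous, $\psi$ is therefore concave.
  A concave and non-decreasing function increases strictly until it reaches its maximum, which completes the proof.
\end{proof}

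For $0 \leq \theta < \infty$, we let $\varrho(\theta)$ be the unique solution of $\varphi(\varrho) = -\theta$ in $(0, \varrho_\ast]$, and we set $\varrho(\infty) = 0$.
Then
\begin{align}
  a(\theta) &= e^{- r(\varrho(\theta))/d} \label{eqn:a}
\end{align}
is positive, continuous, and non-increasing on $[0,\infty]$.
For finite $\theta$, it satisfies $\varrho(\theta)^{1/d} = a(\theta) e^{-\theta/d}$.

\section{Main Theorem}
\label{sec:4}

We now return to colors of exactly $k$ points in the unit cube and show that the cost has an asymptotic constant in every regime.

\subsection{Statement and Proof Strategy}
\label{sec:4.1}

For $n \geq 2$, let $\cA_{n,k}$ be a family of $n$ colors with $k$ points each, in which all $nk$ points are independent and uniformly distributed in $[0,1]^d$.
The \emph{normalized cost} is
\begin{align}
  X_{n,k} &= \frac{\Cost(\cA_{n,k})}{n^{1-1/d} \, k^{-n/(d(n-1))}} .
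\end{align}
If $\log k = o(n)$, then the denominator is asymptotic to $n^{1-1/d} k^{-1/d}$, which in the plane is $\sqrt{n/k}$.

\begin{theorem}
  \label{thm:main}
  Let $d \geq 2$, and let the cost be that of the generalized traveling salesman problem or of the group Steiner problem.
  There are positive constants $c_1, c_2, \ldots$ and a continuous, non-increasing, and non-constant function $a \colon [0,\infty] \to (0,\infty)$ with the following properties.
  \begin{enumerate}[(1)]
    \item If $k$ is fixed and $n \to \infty$, then $X_{n,k} \to c_k$ almost surely and in expectation.
    \item If $n \to \infty$, $k \to \infty$, and $(\log k)/n \to \theta \in [0,\infty]$, then $X_{n,k} \to a(\theta)$ in probability.
    \item The constants $c_k$ converge to $a(0)$ as $k \to \infty$.
  \end{enumerate}
\end{theorem}

Every sequence of pairs $(n,k)$ with $n \to \infty$ has a subsequence of type (1) or (2), so no regime is left out.
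The first claim is a special case of the following.

\begin{theorem}
  \label{thm:density}
  Fix $k \geq 1$ and a probability density, $f$, on $[0,1]^d$.
  If the $nk$ points are sampled independently with density $f$, then the cost divided by $n^{1-1/d}$ converges to a positive constant, $c_k(f)$, almost surely and in expectation.
\end{theorem}

We divide the proofs into five claims.
The first two concern fixed $k$ and $f$, and the other three concern a sequence of pairs as in Theorem~\ref{thm:main}~(2), with the function $a$ defined in \eqref{eqn:a}:
\medskip
\begin{enumerate}[III]
  \item[I] \textbf{convergence of the mean:} the expected cost divided by $n^q$ has a positive limit;
  \item[II] \textbf{concentration:} the cost differs from its expectation by $o(n^q)$, almost surely;
  \item[III] \textbf{lower bound:} $\PP[X_{n,k} < a(\theta) - \ee] \to 0$ for every $\ee > 0$;
  \item[IV] \textbf{upper bound by search:} if $\theta > 0$, then $\PP[X_{n,k} > a(\theta) + \ee] \to 0$ for every $\ee > 0$;
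  \item[V] \textbf{upper bound by concatenation:} the same holds if $\theta = 0$.
\end{enumerate}
\medskip
Claims~I and II give Theorem~\ref{thm:density}, and thus Theorem~\ref{thm:main}~(1).
Claims~III, IV, and V give (2).
To get (3), use (1) to choose for each $k$ an integer $n \geq k$ with $\PP[|X_{n,k} - c_k| > 1/k] \leq 1/k$, and apply (2) with $\theta = 0$ to these pairs.
That $a$ is not constant is proved in Appendix~\ref{app:A}.
Each of the next five subsections proves one of the claims.

\smallskip
For the last three, we set $\theta_n = (\log k)/(n-1)$ and $\varrho_n = \varrho(\theta_n)$, noting that $\varrho_n \to \varrho(\theta)$.
To \emph{scale to intensity $\varrho$} means to expand the unit cube to a cube, $Q$, of volume $V = nk/\varrho$.
Length $n$ in $Q$ then corresponds to length $\varrho^{1/d} n^q k^{-1/d}$ in the unit cube, so
\begin{align}
  \text{the scaled cost is at most } n \quad &\text{iff} \quad X_{n,k} \leq (\varrho/\varrho_n)^{1/d} \, a(\theta_n) . \label{eqn:dictionary}
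\end{align}
Since $r$ is bounded on bounded intervals and $\theta_n = -\varphi(\varrho_n)$, we get from \eqref{eqn:rate} that
\begin{align}
  (nk/\varrho) \, \pi_\varrho(n,n) &= \exp \big( (n-1) (\varphi(\varrho) - \varphi(\varrho_n)) + o(n) \big) , \label{eqn:count}
\end{align}
uniformly for bounded $\varrho$.
Finally, for fixed $s > 0$,
\begin{align}
  \varphi(s \varrho_n) - \varphi(\varrho_n) &\to \log s + r(s \varrho(\theta)) - r(\varrho(\theta)) . \label{eqn:gap}
\end{align}
This limit is $\log s$ if $\theta = \infty$, and $\varphi(s\varrho(\theta)) - \varphi(\varrho(\theta))$ otherwise.
By Proposition~\ref{prop:rate}, it is negative if $s < 1$, and it is positive if $s > 1$ and $\theta > 0$.

\subsection{The Expected Cost is Sub-additive}
\label{sec:4.2}

We begin with a density that is constant on each cube $Q_u$ of the partition in Section~\ref{sec:2.1}, and write $e(n)$ for the expectation of $\Cost_g$ for $n$ colors.

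\begin{lemma}
  \label{lem:subadditive}
  For all positive integers $m$ and $M$, we have $e(M^d m) \leq M^{d-1} \big( e(m) + C_g m^{q/2} \big)$.
\end{lemma}
\begin{proof}
  Subdivide every $Q_u$ into $M^d$ congruent cubes, $Q_{u,j}$.
  Let $T_j$ be the map whose restriction to each $Q_u$ is the homothety onto $Q_{u,j}$, so $L_g(T_j S) = L_g(S)/M$.
  Let $\mu$ be the law with density $f$, and $\mu_j$ its image under $T_j$.
  Because $f$ is constant on each $Q_u$, the law $\mu$ is the average of the $\mu_j$.
  By Lemmas~\ref{lem:compare} and \ref{lem:spread}~(1), the expectation of $\Cost_g$ does not decrease if each of the $M^d m$ colors picks an index, $j$, uniformly at random and samples all of its points from $\mu_j$.

  \smallskip
  Let $N_j$ be the number of colors that pick $j$.
  Given these numbers, the colors with index $j$ form the image under $T_j$ of a family sampled from $\mu$, so their best transversal has expected length $e(N_j)/M$, as measured by $L_g$.
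  To combine the $M^d$ transversals, we select in each $Q_u$ one point from every transversal that meets this cube.
  By \eqref{eqn:growth}, the selected points have length at most $C M^{d-1}$, and \eqref{eqn:glue} gives
  \begin{align}
    e(M^d m) &\leq M^{d-1} \, \E e(N_1) + C_g M^{d-1} .
  \end{align}
  Since $N_1$ has mean $m$ and variance at most $m$, \eqref{eqn:smooth} implies $\E e(N_1) \leq e(m) + C_g m^{q/2}$.
\end{proof}

Fix $m$.
The ratio of consecutive numbers of the form $M^d m$ goes to $1$, so the lemma and \eqref{eqn:smooth} imply
$\limsup_n e(n)/n^q \leq e(m)/m^q + C_g m^{-q/2}$.
Taking the lower limit over $m$ shows that $e(n)/n^q$ converges.
By Lemma~\ref{lem:split} and $(d-2)/(d-1) < q$, the same holds for $\Cost$ in place of $\Cost_g$.

\smallskip
An arbitrary density, $f$, can be approximated in $L^1$ by densities $f'$ of the above kind.
Couple the two families so that each point differs with probability at most $\|f - f'\|_1$.
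By \eqref{eqn:smooth} for $g=1$, the expected costs differ by at most $C (nk \|f-f'\|_1)^q$.
The limit therefore exists for $f$ as well.

\smallskip
It remains to show that the limit is positive.
If $f \leq K$, we expand the cube by a factor $s$, with $s^d = e^3 K \omega k n$, and use \eqref{eqn:paths} to get
\begin{align}
  \PP[\Cost \leq n/s] &\leq n! \, k^n (K/s^d)^{n-1} e^{2n} \omega^{n-1} \leq nk \, e^{3-n} .
\end{align}
This goes to $0$, while $n/s$ is a positive constant times $n^q$.
If $f$ is unbounded, we keep only the colors all of whose points satisfy $f \leq K$, which does not increase the cost.
For large $K$, they form a positive fraction of the colors, and their points are independent with a bounded density.
This proves Claim~I.

\subsection{The Cost is Concentrated}
\label{sec:4.3}

We use the isoperimetric argument of Rhee \cite{Rhe93}, with colors in place of points.
Let $D$ be the minimum number of colors we need to replace so the cost is at most its median.
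Changing one color changes $D$ by at most $1$, and $\PP[D=0] \geq 1/2$.
McDiarmid's inequality gives first $\E D \leq \sqrt{n}$, and second $\PP[D > \ee n] \leq \exp(-\ee^2 n)$ for large $n$.
By \eqref{eqn:smooth}, the latter bounds the probability that the cost exceeds its median by more than $C (\ee n)^q$.
The same argument bounds the lower tail.
These probabilities are summable, so the cost differs from its median by $o(n^q)$, almost surely.
Since the cost never exceeds $C n^q$, the mean and the median also differ by $o(n^q)$, which proves Claim~II.

\subsection{No Transversal is Shorter than Predicted}
\label{sec:4.4}

We would like to embed $\cA_{n,k}$ in a slightly denser Poisson family.
If $k$ grows slowly, this fails for a few colors, which we repair with Lemma~\ref{lem:complete}.

\begin{lemma}
  \label{lem:lower}
  Fix $\ee > 0$ and scale to intensity $\varrho = \varrho_n / (1+\ee)^{d+3}$.
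  Then the probability that the scaled cost is at most $n$ goes to $0$.
\end{lemma}
\begin{proof}
  Let $\cB$ be a Poisson family with intensity $(1+\ee)\varrho$.
  The number of points of $B_i$ in $Q$ is Poisson with mean $(1+\ee)k$.
  We call color $i$ \emph{exceptional} if this number is less than $k$, which has probability at most $e^{-\gamma k}$ for some $\gamma = \gamma(\ee) > 0$.
  Couple the families so that $A_i \subseteq B_i$ for all other colors.
  The number of exceptional colors, $J$, satisfies $\E J \leq n e^{-\gamma k}$, so $J < n$ with probability going to $1$.

  \smallskip
  Suppose $J < n$ and the scaled cost is at most $n$.
  Drop the exceptional colors from a best transversal, and let $x \in Q$ be one of the remaining points.
  Starting from $x$, collect the exceptional colors in an independent Poisson family with intensity $\ee \varrho$.
  By Lemma~\ref{lem:complete}, the expected extra length is at most
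  \begin{align}
    C \, \E[J^q] \, (n/(\ee \varrho))^{1/d} &\leq C_\ee \, n \, e^{-\gamma q k} \varrho_n^{-1/d} .
  \end{align}
  This is $o(n)$, because $\varrho_n = e^{-\theta_n - r(\varrho_n)} \geq e^{-r(0)}/k$ and $k \to \infty$.
  Except for an event whose probability goes to $0$, we thus get a transversal of the union of the two Poisson families that meets $Q$ and has length at most $(1+\ee)n$.

  \smallskip
  The union has intensity at most $(1+\ee)^2 \varrho$, and for large $n$ we can cover $Q$ with at most $2^d V$ unit cubes.
  By \eqref{eqn:scale}, the probability of such a transversal is at most
  \begin{align}
    2^d V \, \pi_{(1+\ee)^2 \varrho}(n, (1+\ee)n) &\leq 2^d V \, \pi_{\varrho_n/(1+\ee)}(n,n) .
  \end{align}
  By \eqref{eqn:count} and \eqref{eqn:gap} with $s = 1/(1+\ee)$, the right-hand side goes to $0$.
\end{proof}

Since $\ee$ is arbitrary and $a(\theta_n) \to a(\theta)$, Claim~III follows from \eqref{eqn:dictionary}.

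\subsection{Exponentially Many Attempts Find a Short Transversal}
\label{sec:4.5}

Assume $\theta > 0$, fix $\ee > 0$, and scale to intensity $\varrho = (1+\ee) \varrho_n$.
By Lemmas~\ref{lem:compare} and \ref{lem:spread}~(3), the probability that the scaled cost is at most $n$ does not increase if we replace the family by the restriction to $Q$ of a Poisson family with intensity $\varrho$.
The volume of $Q$ is at least exponential in $n$, so for large $n$ it contains $N \geq V/(4n+2)^d$ translates of $[-n,n+1]^d$ with disjoint interiors.
Independently of the others, each translate contains a transversal of length at most $n$ with probability at least $\pi_\varrho(n,n)$.
The probability that none does is at most $\exp(-N \pi_\varrho(n,n))$.
By \eqref{eqn:count} and \eqref{eqn:gap} with $s = 1+\ee$, we have $N \pi_\varrho(n,n) \to \infty$.
Claim~IV now follows from \eqref{eqn:dictionary}.

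\subsection{Short Transversals can be Concatenated}
\label{sec:4.6}

For $\theta = 0$, the cube may be too small for repeated attempts.
Instead, we build the transversal from many pieces of bounded size.
To make this construction robust, we allow for missed colors.
Given $\lambda > 2$, the \emph{penalized cost}, $H_\lambda(\cA)$, is the minimum over all partial transversals of the length plus $\lambda$ times the number of missed colors.
By monotonicity of $L$, replacing one color changes $H_\lambda$ by at most $\lambda$.

\begin{lemma}
  \label{lem:concatenate}
  Fix $\lambda > 2$, let $n$ and $k$ go to infinity, and scale $\cA_{n,k}$ to intensity $\varrho_\ast$.
  Then the expected penalized cost is at most $n + o(n)$.
\end{lemma}
\begin{proof}
  We first construct one piece.
  Consider a Poisson family of $m$ colors with intensity $\varrho_\ast$, and recall that $\pi_{\varrho_\ast}(m,m) = e^{-o(m)}$.
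  Let $S \subseteq [-m,m+1]^d$ be a transversal counted by this probability.
  Round the coordinates of its leftmost point down to get an integer point, $y$.
  Do the same for its rightmost point, and add $1$ to the first coordinate to get an integer point, $z$.
  Then $S$ lies in the box $B = [y_1, z_1] \times [-m,m+1]^{d-1}$, the points $y$ and $z$ lie on the left and right facets of $B$, and $L(S \cup \{y,z\}) \leq m + 4\sqrt{d}$.
  There are at most $(2m+2)^{2d}$ possible pairs $y,z$, so we can fix one for which such a transversal exists with probability $e^{-o(m)}$.

  \smallskip
  Let $H$ be the minimum, over all partial transversals $S \subseteq B$, of $L(S \cup \{y,z\})$ plus $\lambda$ times the number of missed colors.
  We just showed $\PP[H \leq m + 4\sqrt{d}] \geq e^{-o(m)}$, so McDiarmid's inequality implies $\E H \leq m + o(m)$.
  Given $\ee > 0$, we can therefore fix $m$ such that
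  \begin{align}
    \E H + \lambda \sqrt{m} &\leq (1+\ee) m . \label{eqn:block}
  \end{align}

  Second, we arrange $M = \lceil n/m \rceil$ congruent copies of $B$, each with its two marked points.
  Set $h = \lceil M^{1/d} \rceil$ and form a row of $h$ copies, each the reflection of its predecessor across the right facet of the latter.
  Consecutive copies thus share a marked point.
  Translating by multiples of $2m+1$ in the other $d-1$ directions, we form a grid of $h^{d-1}$ rows, and we keep the first $M$ boxes, filling one row after the other.
  The arrangement fits into a cube of side $h(2m+2)$, whose volume is $O(n)$.
  Since $V/n \to \infty$, it eventually fits into $Q$.
  By \eqref{eqn:glue}, the set of first marked points of the rows has length at most $2(2m+1) h^{d-1} = o(n)$.

  \smallskip
  Third, we compare.
  Let each of the $n$ colors pick one of the $M$ boxes uniformly at random and be a Poisson point process with intensity $\varrho_\ast/m$ in this box.
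  The averaged intensity is at most $\varrho_\ast/(Mm) \leq \varrho_\ast/n$.
  By Lemmas~\ref{lem:compare} and \ref{lem:spread}~(2) and (3), the expected penalized cost of this family is at least that of the scaled $\cA_{n,k}$.
  The number of colors in a box, $N$, has mean and variance at most $m$, so $\E \max \{N-m, 0\} \leq \sqrt{m}$.
  In each box, we miss the colors beyond the first $m$ and solve the problem that defines $H$ for the others, noting that having fewer than $m$ colors does not increase its value.
  By \eqref{eqn:glue}, the solutions are joined at the shared marked points at no extra length, and the rows are joined at extra length $o(n)$.
  By \eqref{eqn:block}, the expected penalized cost is at most $M (1+\ee) m + o(n) = (1+\ee) n + o(n)$.
  Since $\ee$ is arbitrary, the lemma follows.
\end{proof}

To prove Claim~V, fix $0 < \ee < 1$ and reserve $k' = \lfloor \ee k \rfloor$ points of every color.
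Scale the family of the other $k - k'$ points per color to intensity $\varrho_\ast$, so $V = n(k-k')/\varrho_\ast$.
By Lemma~\ref{lem:concatenate} and McDiarmid's inequality, its penalized cost is at most $(1+\ee) n$ with probability going to $1$.
In this case, it has a partial transversal of length at most $(1+\ee)n$ that misses at most $2n/\lambda < n$ colors.
Starting at one of its points, we collect the missed colors among the reserved points.
Lemma~\ref{lem:complete} applies with $\tau = k'/V$, which is at least $\ee \varrho_\ast/(2n)$ for large $k$.
The expected extra length is therefore at most $C \lambda^{-q} \ee^{-1/d} n$.

\smallskip
Choosing $\lambda$ so this is at most $\ee^2 n$, Markov's inequality shows that the scaled cost is at most $(1+2\ee) n$ with probability at least $1 - \ee - o(1)$.
In the unit cube, this bound is at most $(1+2\ee) (1-\ee)^{-1/d} \varrho_\ast^{1/d} n^q k^{-1/d}$.
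Since $\varrho_\ast^{1/d} = a(0)$, $k^{1/(n-1)} \to 1$, and $\ee$ is arbitrary, Claim~V follows.

\section{Discussion}
\label{sec:5}

We have shown that the shortest tour and the shortest tree through one random point of every color obey a law of large numbers, whatever the number of points per color.
The geometric decomposition used in the classic proofs is replaced by a comparison of distributions, which requires only that the colors are independent and that each contributes a single point.
Several questions remain.
\begin{itemize}
  \item Lemma~\ref{lem:subadditive} bounds $c_k$ from above in terms of finite instances, but we have no matching bound from below.
  How fast does the expected normalized cost converge?

  \smallskip
  \item Is the sequence $c_1, c_2, \ldots$ decreasing, and is the function $a$ strictly decreasing?

  \smallskip
  \item For fixed $k \geq 2$, is there a polynomial-time algorithm that finds a transversal of asymptotically minimum length?
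  The analogy with random satisfiability suggests that there might be a gap between what exists and what can be found efficiently.
\end{itemize}

\appendix

\section{Dependence of the Constant on the Growth Rate}
\label{app:A}

In this appendix, we complete the proof of Theorem~\ref{thm:main} by showing that $a(\theta) > a(\infty)$ for every finite $\theta$.
By \eqref{eqn:a}, this follows from the lemma below.
The reason is that at positive intensity, one short transversal usually comes with exponentially many others.

\begin{lemma}
  \label{lem:strict}
  For every $\varrho > 0$, we have $r(\varrho) < r(0)$.
\end{lemma}
\begin{proof}
  Let $v_n$ be the volume of the set of $(x_2, \ldots, x_n)$ with $L(\{0, x_2, \ldots, x_n\}) \leq n$, and set $W = [-n,n+1]^d$.
  Considering only the outcomes in which every color has exactly one point in $W$, we get $\pi_\varrho(n,n) \geq (\varrho/n)^n v_n e^{-\varrho \, \vol(W)}$.
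  Letting the intensity go to $0$ gives $v_n/n^n \leq e^{u_n(0)} = e^{n r(0) + o(n)}$.
  Now fix $\varrho$ and write $\zeta = \varrho e^{r(0)}$.
  By the Mecke formula and homogeneity, the expected number of transversals of length at most $sn$, for $s \geq 1$, whose first point is within distance $1$ of $W$ is at most
  \begin{align}
    s^{dn} \zeta^n e^{o(n)} . \label{eqn:mecke}
  \end{align}
  It suffices to show that $\pi_\varrho(n,n)$ is exponentially smaller than $\zeta^n$.

  \smallskip
  Fix $0 < \delta < (\log 2)/(2d)$, let $b$ be the volume of a ball of radius $\delta$, and define $\gamma > 0$ by $2\gamma = 1 - e^{-\varrho b/2}$.
  For a transversal $S \subseteq W$ with $L(S) \leq n$, let $U$ be the union of the open balls of radius $\delta$ centered at its points.
  Call a color \emph{flexible} if it has a point in $U$ other than the one in $S$.
  We distinguish three types of such transversals:
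  \begin{enumerate}[(i)]
    \item $\vol(U) < bn/2$;
    \item $\vol(U) \geq bn/2$, and fewer than $\gamma n$ colors are flexible;
    \item at least $\gamma n$ colors are flexible.
  \end{enumerate}

  For type (i), a maximal subset of $S$ with pairwise distances at least $2\delta$ has $j < n/2$ points.
  It lies on a path of length at most $2n$, and every other point of $S$ is within distance $2\delta$ of it.
  By \eqref{eqn:paths}, the expected number of transversals of this type is at most
  \begin{align}
    \sum\nolimits_{1 \leq j < n/2} \vol(W) \, \varrho^j e^{2n} \omega^{j-1} \, (2^d b \varrho)^{n-j} &\leq n \, \vol(W) \, (C \varrho \, \delta^{d/2})^n .
  \end{align}
  We choose $\delta$ so small that this is at most $(\zeta/2)^n$ for large $n$.

  \smallskip
  For type (ii), the Mecke formula lets us treat the points outside $S$ as an independent Poisson family.
  The colors are then flexible independently, each with probability at least $2\gamma$.
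  By McDiarmid's inequality and \eqref{eqn:mecke}, the expected number of transversals of this type is at most $\zeta^n \exp(-2\gamma^2 n + o(n))$.

  \smallskip
  For type (iii), fix $\lceil \gamma n \rceil$ flexible colors, and for any subset of them switch to another point in $U$.
  Adding the new points and then dropping the old ones increases the length by at most $2\delta \lceil \gamma n \rceil$.
  We thus get at least $2^{\gamma n}$ transversals counted by \eqref{eqn:mecke} with $s = 1 + 2\delta\gamma + 2/n$.
  By Markov's inequality, the probability that a transversal of this type exists is at most $\zeta^n \exp(-\gamma (\log 2 - 2d\delta) n + o(n))$.

  \smallskip
  All three bounds are exponentially smaller than $\zeta^n$, and their sum bounds $\pi_\varrho(n,n)$.
\end{proof}

\section{Notation}
\label{app:N}

\begin{center}
\begin{tabular}{ll}
  $d$, $q = 1-1/d$ & dimension, growth exponent \\
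  $n$, $k$ & number of colors, points per color \\
  $L$, $L_g$ & length of tour or tree, sum of lengths over a grid \\
  $\Cost$, $H_\lambda$, $X_{n,k}$ & cost, penalized cost, normalized cost \\
  $\pi_\varrho(n,t)$ & probability of a short transversal near the origin \\
  $r$, $\varphi$, $\varrho_\ast$ & rate functions, smallest zero of $\varphi$ \\
  $c_k$, $a(\theta)$ & asymptotic constants
\end{tabular}
\end{center}

\begin{thebibliography}{99}
\footnotesize

\bibitem{BGT13}
{\sc M.\ Bayati, D.\ Gamarnik and P.\ Tetali.}
Combinatorial approach to the interpolation method and scaling limits in sparse random graphs.
\emph{Ann.\ Probab.} {\bf 41} (2013), 4080--4115.

\bibitem{BHH59}
{\sc J.\ Beardwood, J.H.\ Halton and J.M.\ Hammersley.}
The shortest path through many points.
\emph{Proc.\ Cambridge Philos.\ Soc.} {\bf 55} (1959), 299--327.

\bibitem{BlYo14}
{\sc B.\ B{\l}aszczyszyn and D.\ Yogeshwaran.}
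On comparison of clustering properties of point processes.
\emph{Adv.\ Appl.\ Probab.} {\bf 46} (2014), 1--20.

\bibitem{dBEr52}
{\sc N.G.\ de Bruijn and P.\ Erd\H{o}s.}
Some linear and some quadratic recursion formulas, II.
\emph{Indag.\ Math.} {\bf 14} (1952), 152--163.

\bibitem{CBDM16}
{\sc J.G.\ Carlsson, M.\ Behroozi, R.\ Devulapalli and X.\ Meng.}
Household-level economies of scale in transportation.
\emph{Oper.\ Res.} {\bf 64} (2016), 1372--1387.

\bibitem{Few55}
{\sc L.\ Few.}
The shortest path and the shortest road through $n$ points.
\emph{Mathematika} {\bf 2} (1955), 141--144.

\bibitem{FrLe03}
{\sc S.\ Franz and M.\ Leone.}
Replica bounds for optimization problems and diluted spin systems.
\emph{J.\ Stat.\ Phys.} {\bf 111} (2003), 535--564.

\bibitem{GuTo02}
{\sc F.\ Guerra and F.L.\ Toninelli.}
The thermodynamic limit in mean field spin glass models.
\emph{Comm.\ Math.\ Phys.} {\bf 230} (2002), 71--79.

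\bibitem{Ham61}
{\sc J.M.\ Hammersley.}
The number of polygons on a lattice.
\emph{Proc.\ Cambridge Philos.\ Soc.} {\bf 57} (1961), 516--523.

\bibitem{LaPe18}
{\sc G.\ Last and M.\ Penrose.}
\emph{Lectures on the Poisson Process.}
Cambridge Univ.\ Press, Cambridge, England, 2018.

\bibitem{McD89}
{\sc C.\ McDiarmid.}
On the method of bounded differences.
In \emph{Surveys in Combinatorics}, London Math.\ Soc.\ Lecture Note Ser.\ {\bf 141}, 1989, 148--188.

\bibitem{ReWi90}
{\sc G.\ Reich and P.\ Widmayer.}
Beyond Steiner's problem: a VLSI oriented generalization.
In \emph{Graph-Theoretic Concepts in Computer Science}, Lecture Notes in Comput.\ Sci.\ {\bf 411}, 1990, 196--210.

\bibitem{Rhe93}
{\sc W.T.\ Rhee.}
A matching problem and subadditive Euclidean functionals.
\emph{Ann.\ Appl.\ Probab.} {\bf 3} (1993), 794--801.

\bibitem{SKGS69}
{\sc S.S.\ Srivastava, S.\ Kumar, R.C.\ Garg and P.\ Sen.}
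Generalized traveling salesman problem through $n$ sets of nodes.
\emph{CORS J.} {\bf 7} (1969), 97--101.

\bibitem{Ste81}
{\sc J.M.\ Steele.}
Subadditive Euclidean functionals and nonlinear growth in geometric probability.
\emph{Ann.\ Probab.} {\bf 9} (1981), 365--376.

\bibitem{Ste97}
{\sc J.M.\ Steele.}
\emph{Probability Theory and Combinatorial Optimization.}
SIAM, Philadelphia, Pennsylvania, 1997.

\bibitem{Yuk98}
{\sc J.E.\ Yukich.}
\emph{Probability Theory of Classical Euclidean Optimization Problems.}
Springer, Berlin, Germany, 1998.

\end{thebibliography}

\end{document}
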